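\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Drift estimation for the mixed fractional OU process]
{An elementary analysis of the drift estimator for the mixed fractional Ornstein--Uhlenbeck process}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
This paper gives a short proof of a theorem of Chigansky and Kleptsyna: for the stable Ornstein--Uhlenbeck process
driven by mixed fractional Brownian motion, the maximum likelihood estimator of the drift is asymptotically normal
and all its moments converge. The Riccati equations and spectral asymptotics of the original proof are replaced by
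computing the trace of one finite matrix in two bases. All values of the Hurst parameter are treated at once.
\end{abstract}

\maketitle

\section{Introduction and the main result}

\subsection{Drift estimation problem}
Suppose that an unknown parameter $\theta$ is to be recovered from a trajectory, observed on $[0,T]$, of the process
\begin{equation}\label{X}
X_t = X_0+\theta\int_0^t X_s\,ds+V_t,\quad t\ge 0,
\end{equation}
where the initial condition $X_0$ is independent of the noise $V$. When $V$ is a Brownian motion and $\theta<0$,
the maximum likelihood estimator (m.l.e.) $\widehat\theta_T$ obeys the classical limit theorem (see \cite{Ku04})
\begin{equation}\label{CLT}
\sqrt T(\widehat\theta_T-\theta)\xrightarrow[T\to\infty]{d}N(0,2|\theta|).
\end{equation}
The limit is the same if $V$ is a fractional Brownian motion $B^H$ with Hurst parameter $H\in(0,1)$, that is, the
centered Gaussian process with $B^H_0=0$ and $\E(B^H_t-B^H_s)^2=|t-s|^{2H}$; see \cite{KLeB02}.
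Our subject is the {\em mixed} noise introduced in \cite{Ch01},
\begin{equation}\label{V}
V_t=B_t+B^H_t,
\end{equation}
in which $B$ is a standard Brownian motion, independent of $B^H$.

\subsection{Innovation approach}
The m.l.e. for this model is constructed in \cite{CCK}, and we recall the two facts on which its definition rests.
First, by Theorem 2.4 in \cite{CCK}, the continuous Gaussian martingale $M_t=\E(B_t|\F^V_t)$ has a strictly increasing
deterministic bracket $\langle M\rangle$, and
\begin{equation}\label{cir}
M_t=\int_0^t g(s,t)\,dV_s,\qquad V_t=\int_0^t\widetilde g(s,t)\,dM_s
\end{equation}
for some deterministic kernels, with $g(\cdot,t)\in L^2(0,t)$. For a continuous function $h$ put
\begin{equation}\label{Q}
Q_t(h):=\frac{d}{d\langle M\rangle_t}\int_0^t g(s,t)h(s)\,ds .
\end{equation}
Second, by Corollary 2.9 in \cite{CCK}, applied given $X_0$, the process $Z_t=\int_0^t g(s,t)\,dX_s$ carries the same
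information as $X$ and satisfies $dZ_t=\theta Q_t(X)\,d\langle M\rangle_t+dM_t$. Girsanov's formula then leads to the m.l.e.
\begin{equation}\label{mle}
\widehat\theta_T=\frac{\int_0^T Q_t(X)\,dZ_t}{\int_0^T Q_t(X)^2\,d\langle M\rangle_t}=\theta+\frac{N_T}{S_T},
\end{equation}
where
$$
N_T:=\int_0^T Q_t(X)\,dM_t\quad\text{and}\quad S_T:=\langle N\rangle_T=\int_0^T Q_t(X)^2\,d\langle M\rangle_t .
$$
These facts concern a fixed time horizon. The difficulty is the behavior of the observed information $S_T$ as
$T\to\infty$, since the kernels in \eqref{cir} are not explicit.

Chigansky and Kleptsyna \cite{CK} overcame it by developing the method of \cite{KLeB02}. They express the Laplace transform of
$S_T$ through a matrix Riccati equation and find its limit under growth conditions on $d\langle M\rangle_t/dt$.
The conditions are checked, separately for $H>\frac12$ and $H<\frac12$, by analyzing singularly perturbed integral equations
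with the help of the eigenvalue and eigenfunction asymptotics from \cite{ChK}. The survey \cite{CK24} presents the same
route, and the recent study \cite{Cai} of a partially observed model relies on the same estimates of the bracket.
Related results are available for autoregressions with stationary Gaussian noise \cite{BCK} and, by Toeplitz matrix
approximations, for discrete high frequency samples of \eqref{X} \cite{CSZ}.

\subsection{The main result}
We give a new proof of Theorem 1.1 from \cite{CK}.

\begin{thm}\label{thm}
Let $X$ solve \eqref{X} with $\theta<0$ and with the noise \eqref{V}, where $H\in(0,1)$. Then the m.l.e. \eqref{mle} satisfies
\eqref{CLT} and all moments converge:
$$
\E f\big(\sqrt T(\widehat\theta_T-\theta)\big)\xrightarrow[T\to\infty]{}\E f\big(\sqrt{2|\theta|}\,\zeta\big),
\qquad \zeta\sim N(0,1),
$$
for any continuous function $f$ of at most polynomial growth.
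\end{thm}

The proof needs no information about $g$, $\widetilde g$ or $\langle M\rangle$ beyond that stated above.
We write $S_T$ as the squared length of a vector, which is Gaussian up to a single coordinate.
Stationarity of the increments of $V$ bounds the covariance of this vector. It also identifies the mean of $S_T$, up to a bounded
term, with the trace of a differentiation resolvent on trigonometric polynomials, divided by $|\theta|$. The noise enters this
trace only through the choice of a basis, which explains why $H$ is absent from \eqref{CLT}.

Several ingredients are borrowed. The reduction to a law of large numbers for $S_T$ is the one used in \cite{KLeB02} and \cite{CK}.
Lemma \ref{lem1} is a form of the classical expression for a reproducing kernel norm in terms of innovations, see \cite{Kai}.
Periodic test functions play the same role here as circulant approximations do for Toeplitz matrices \cite{Gray}, and controlling
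a Gaussian quadratic form by traces and operator norms is standard, see e.g. \cite{CSZ}. The exponential inequality in
Section \ref{sec:mom} is of the type introduced in \cite{dlP}, see also \cite{BT}. The step which we have not found in earlier work is the
trace computation in Lemma \ref{lem2}.

\section{Proof of Theorem \ref{thm}}

Throughout, $a:=|\theta|$, $\langle h,\varphi\rangle:=\int_0^T h(t)\varphi(t)\,dt$, and $|\cdot|$ is also used for the norm of $\ell^2$.
The weak limit is obtained in Section \ref{sec:dist} and the moments are treated in Section \ref{sec:mom}.

\subsection{Convergence in distribution}\label{sec:dist}
If $N$ is a continuous local martingale with $N_0=0$ and $\langle N\rangle_T/T\to c>0$ in probability, then $N_T/\sqrt T$
converges in distribution to $N(0,c)$ (see Theorem 1.19 in \cite{Ku04}). By \eqref{mle}, the limit \eqref{CLT} is therefore a
consequence of
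\begin{equation}\label{LLN}
\frac{S_T}{T}\xrightarrow[T\to\infty]{\P}\frac1{2a}.
\end{equation}

Fix $T>0$. Let $\TT_n$ be the space of real trigonometric polynomials with period $T$ and degree at most $n$.
For $\varphi\in\TT:=\bigcup_n\TT_n$ set
$$
V(\varphi):=\int_0^T\varphi(t)\,dV_t=\varphi(T)V_T-\langle V,\varphi'\rangle .
$$
Since $B$ and $B^H$ are independent, $\E V(\varphi)^2\ge\langle\varphi,\varphi\rangle$, so that $\E V(\varphi)V(\psi)$ is a scalar
product on $\TT$. Orthonormalize $1,\cos(2\pi t/T),\sin(2\pi t/T),\dots$ with respect to it. This gives functions
$\varphi_1,\varphi_2,\dots$, the first $2n+1$ of which span $\TT_n$, such that the random variables $\xi_k:=V(\varphi_k)$ are orthonormal.
The first lemma removes the kernel $g$ from the problem.

\begin{lem}\label{lem1}
For any $h\in C([0,T])$,
\begin{equation}\label{norm}
\int_0^T Q_t(h)^2\,d\langle M\rangle_t=\sum_{k=1}^\infty\langle h,\varphi_k\rangle^2\le\langle h,h\rangle .
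\end{equation}
\end{lem}

\begin{proof}
Let $\HH$ be the closed linear span of $\{V_t,\ t\le T\}$ in $L^2(\P)$. The sequence $(\xi_k)$ is a basis of $\HH$.
Indeed, if $\eta\in\HH$ is orthogonal to it, the continuous function $r(t)=\E\eta V_t$ satisfies
$\varphi(T)r(T)=\langle r,\varphi'\rangle$ for all $\varphi\in\TT$. The choice $\varphi=1$ gives $r(T)=0$. Then $r$ is orthogonal to all
nonconstant harmonics, so it is constant and thus vanishes. Hence $\eta=0$.

Now let $\eta$ be the orthogonal projection of $\beta:=\int_0^T h(t)\,dB_t$ onto $\HH$. By \eqref{cir}, $\HH$ is also spanned by
$\{M_t,\ t\le T\}$, and so $\eta=\int_0^T q(t)\,dM_t$ for some deterministic $q\in L^2(d\langle M\rangle)$.
Since $\beta$ is independent of $B^H$,
$$
\int_0^t q(s)\,d\langle M\rangle_s=\E\eta M_t=\E\beta M_t=\int_0^t g(s,t)h(s)\,ds,\quad t\le T,
$$
which means that $q=Q(h)$. In the same way $\E\eta\xi_k=\E\beta\xi_k=\langle h,\varphi_k\rangle$.
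By the It\^o isometry and Parseval's identity, the first two expressions in \eqref{norm} both equal $\E\eta^2$, and
$\E\eta^2\le\E\beta^2=\langle h,h\rangle$.
\end{proof}

Extend $B$ and $B^H$ to the whole real line and define, as in \cite{CKM},
$$
Y_t:=a\int_0^\infty e^{-as}(V_t-V_{t-s})\,ds=V_t-a\int_{-\infty}^t e^{-a(t-s)}V_s\,ds .
$$
The first expression shows that $Y$ is a centered stationary Gaussian process. The second shows that it is continuous and solves
$dY_t=-aY_t\,dt+dV_t$. Hence $X_t=Y_t+(X_0-Y_0)e^{-at}$ and, by Lemma \ref{lem1} applied to each trajectory,
\begin{equation}\label{Sy}
S_T=\big|y+(X_0-Y_0)u\big|^2,
\end{equation}
where the vectors $y,u\in\ell^2$ have the entries
$$
y_k:=\langle Y,\varphi_k\rangle\quad\text{and}\quad u_k:=\int_0^T e^{-at}\varphi_k(t)\,dt .
$$
The inequality in \eqref{norm} gives $|u|^2\le 1/(2a)$. The next lemma is the core of the proof.

\begin{lem}\label{lem2}
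The covariance operator of the Gaussian vector $y$ has norm at most $a^{-2}$, and
$$
\E|y|^2=\frac T{2a}+O(1)\quad\text{as } T\to\infty .
$$
\end{lem}

\begin{proof}
For $\varphi\in\TT$, integration by parts and the equality $\varphi(T)=\varphi(0)$ give
\begin{equation}\label{parts}
V(\varphi)=\varphi(0)(Y_T-Y_0)-\langle Y,\varphi'\rangle+a\langle Y,\varphi\rangle .
\end{equation}
Consider the process
$$
F(s):=\int_0^T\varphi(t)Y_{t+s}\,dt=\int_s^{T+s}\varphi(t-s)Y_t\,dt .
$$
It is differentiable in mean square, and \eqref{parts} reads $V(\varphi)=F'(0)+aF(0)$. By stationarity $\E F(s)^2$ is constant,
so $\E F'(0)F(0)=0$. Consequently
\begin{equation}\label{key}
a\,\E\langle Y,\varphi\rangle^2=\E V(\varphi)\langle Y,\varphi\rangle .
\end{equation}
By the Cauchy--Schwarz inequality, $\E\langle Y,\varphi\rangle^2\le a^{-2}\,\E V(\varphi)^2$. For a finite sum $\varphi=\sum c_k\varphi_k$
this says that $\E\big(\sum c_ky_k\big)^2\le a^{-2}\sum c_k^2$, which is the first assertion.

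The operator $L\psi:=a\psi-\psi'$ maps $\TT_n$ into itself and has there the nonzero eigenvalues $a-2\pi ij/T$, $|j|\le n$.
Let $\psi_k:=L^{-1}\varphi_k$. Then
$$
u_k=-\int_0^T\big(e^{-at}\psi_k(t)\big)'dt=(1-e^{-aT})\psi_k(0),
$$
and \eqref{parts}, applied to $\psi_k$, gives $y_k=V(\psi_k)-\psi_k(0)(Y_T-Y_0)$.
Substitute this into the identity $a\,\E y_k^2=\E\xi_ky_k$, which is \eqref{key} for $\varphi_k$, and sum over $k$:
\begin{equation}\label{trace}
a\sum_{k=1}^{2n+1}\E y_k^2=\sum_{k=1}^{2n+1}\E V(\varphi_k)V(L^{-1}\varphi_k)
-\frac{1}{1-e^{-aT}}\,\E\Big[(Y_T-Y_0)\sum_{k=1}^{2n+1}u_k\xi_k\Big].
\end{equation}
The $\xi_k$ are orthonormal, so the last expectation is at most $2(\E Y_0^2)^{1/2}|u|$ in absolute value, and this is bounded
uniformly in $n$ and $T$.

The first sum on the right of \eqref{trace} is the trace of $L^{-1}$ on $\TT_n$, written in the orthonormal basis $(\varphi_k)$.
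It is therefore the sum of the eigenvalues of $L^{-1}$:
$$
\sum_{|j|\le n}\frac1{a-2\pi ij/T}=\sum_{|j|\le n}w(j),\qquad w(x):=\frac a{a^2+(2\pi x/T)^2}.
$$
As $w$ is even and decreases on $\Real_+$, the full series $\sum_{j\in\mathbb Z}w(j)$ differs from $\int_\Real w(x)\,dx=T/2$
by at most $w(0)=1/a$. Letting $n\to\infty$ in \eqref{trace} gives the second assertion.
\end{proof}

The initial condition affects \eqref{Sy} only in the direction of $u$. Note that $u\ne0$, since $\varphi_1$ is a nonzero constant.
Write $y=y^\perp+\gamma\,u/|u|$ with $y^\perp$ orthogonal to $u$. By Lemma \ref{lem2}, $\E\gamma^2\le a^{-2}$ and the eigenvalues
$\lambda_j$ of the covariance operator of $y^\perp$ satisfy
\begin{equation}\label{lambda}
0\le\lambda_j\le a^{-2},\qquad m_T:=\sum_j\lambda_j=\E|y|^2-\E\gamma^2=\frac T{2a}+O(1).
\end{equation}
Expanding $y^\perp$ in the corresponding eigenvectors, we obtain
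\begin{equation}\label{chi}
S_T=\sum_j\lambda_j\zeta_j^2+\big(\gamma+(X_0-Y_0)|u|\big)^2
\end{equation}
with independent $N(0,1)$ random variables $\zeta_j$. The last term is bounded in probability as $T\to\infty$. The series has mean $m_T$
and variance $2\sum_j\lambda_j^2\le2a^{-2}m_T=O(T)$. Chebyshev's inequality yields \eqref{LLN}, and \eqref{CLT} follows.

\subsection{Convergence of moments}\label{sec:mom}
Let $r>0$. The exponential $\exp(\pm rN_t-\frac12r^2S_t)$ is a positive local martingale, so its mean does not exceed $1$.
By the Markov and Cauchy--Schwarz inequalities,
$$
\P(\pm N_T\ge rS_T)\le\E\Big[e^{\frac12(\pm rN_T-\frac12r^2S_T)}\,e^{-\frac14r^2S_T}\Big]
\le\Big(\E e^{-\frac12r^2S_T}\Big)^{1/2}.
$$
Now discard the last term in \eqref{chi} and use Bernoulli's inequality $1+sx\ge(1+x)^s$ with $x=r^2/a^2$ and
$s=a^2\lambda_j\in[0,1]$:
$$
\E e^{-\frac12r^2S_T}\le\prod_j(1+r^2\lambda_j)^{-1/2}\le\big(1+r^2/a^2\big)^{-a^2m_T/2}.
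$$
By \eqref{lambda}, $m_T\ge T/(4a)$ for all $T\ge T_0$, provided $T_0$ is large enough. Taking $r=x/\sqrt T$, we get for all
$x>0$ and $T\ge T_0$
$$
\P\big(\sqrt T|\widehat\theta_T-\theta|\ge x\big)\le2\Big(1+\frac{x^2}{a^2T}\Big)^{-aT/16}
\le2\Big(1+\frac{x^2}{a^2T_0}\Big)^{-aT_0/16},
$$
where the last step holds because $(1+c/T)^T$ increases in $T$ for $c>0$. The right hand side does not depend on $T$ and decays
as $x^{-aT_0/8}$. Given $p>0$, we can take $T_0>8p/a$ and conclude that
$$
\sup_{T\ge T_0}\E\big|\sqrt T(\widehat\theta_T-\theta)\big|^p<\infty .
$$
Since $p$ is arbitrary, $f\big(\sqrt T(\widehat\theta_T-\theta)\big)$ is uniformly integrable over large $T$ for any $f$ of polynomial
growth. Together with \eqref{CLT} this completes the proof. \qed

\section{A concluding remark}

The covariance function of $B^H$ was not used in Section 2. The proof applies without change to $V=B+G$, where $G$ is any
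continuous centered Gaussian process with stationary increments and $G_0=0$, independent of $B$, as long as $V$ has a
representation \eqref{cir} with a continuous Gaussian martingale $M$. By Theorem 2.2 in \cite{CCK}, this covers for example
finite linear combinations of independent fractional Brownian motions with Hurst parameters above $\frac12$.
For all such mixtures and a constant $X_0$, the formulas \eqref{lambda} and \eqref{chi} also give the Fisher information up to a bounded error:
$$
\E S_T=\frac T{2|\theta|}+O(1)\quad\text{as } T\to\infty .
$$
This confirms, for this class of noises, the prediction of Whittle's formula discussed in Section 2.2 of \cite{CK24}.

\end{document}
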